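# Exact mass threshold of hidden-bottom tetraquarks in the quark model

Claude

*Autonomous unpublished manuscript*

**Abstract**

The four-quark system $b\bar bq\bar q$ is considered with spin-independent color-exchange forces. Both color channels are kept, and the wave function is not truncated. For the central part of the AL1 potential (gluon exchange plus linear confinement) and $q=u,d$, we prove that the spectrum begins exactly at the threshold $(b\bar b)+(q\bar q)$. There is therefore no bound tetraquark with any $J^{PC}$. For pure gluon exchange the same is proved for every coupling and all $m_b/m_q\ge6$. If $m_b/m_q\ge9$, the $S$-wave phase shift of this second model stays below $30^\circ$ in the whole elastic region, which excludes resonances there.

## I. Introduction.

Gerasyuta and Kochkin [1] obtained masses and widths of $S$-wave bottom tetraquarks from an approximate solution of four-quark equations with a gluon-type contact interaction. Their hidden-bottom states lie at $9.9$–$10.6$ GeV and have large $(b\bar b)(q\bar q)$ components. Two of them are predicted to have no strong decays. The $Z_b$ states found afterwards [2] lie higher, at the open-bottom thresholds. Hidden-bottom spectra have also been calculated with diquarks [3], with four-body expansions [4] and in the Born–Oppenheimer approach [5].

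Numerical four-body calculations usually find no hidden-flavor state below the lowest threshold [4, 6]. The same is found for equal masses and pure gluon exchange [7, 8]. These methods approach the energy from above, so they cannot exclude weak binding. The closest rigorous results are the Hall–Post lower bounds of Richard, Valcarce and Vijande [9]. As these authors point out, their bounds exclude deep binding only. We know of no earlier lower bound that reaches the threshold when color mixing is included.

In the present paper such a bound is derived. Let the particles $1,2,3,4$ be $b,\bar b,q,\bar q$, with masses $M,M,m,m$. On overall color singlets we consider

$$H=\sum_i\frac{p_i^2}{2m_i}-T_{\rm cm}+\sum_{i<j}C_{ij}\,v(r_{ij}),\qquad C_{ij}=-\tfrac3{16}\lambda_i\cdot\lambda_j,\qquad v(r)=-\frac\kappa r+\sigma r. \tag{1}$$

Let $E_{\rm th}$ be the sum of the ground-state energies of $b\bar b$ and $q\bar q$. We prove three statements.

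**A.** For the AL1 parameters [10], in GeV units,

$$M=5.227,\qquad m=0.315,\qquad \kappa=0.5069,\qquad \sigma=0.1653, \tag{2}$$

one has $\inf{\rm spec}\,H=E_{\rm th}$.

**B.** The same holds for $\sigma=0$, every $\kappa>0$ and all $M\ge6m$.

**C.** For $\sigma=0$ and $M\ge9m$, the $S$-wave phase shift of $(b\bar b)+(q\bar q)$ scattering obeys $0\le\delta<\pi/6$ up to the first inelastic threshold. The precise form is Eq. (19).

The projection on the ground state of the heavy pair, followed by a Hardy inequality, comes from the proof by Gridnev and Greiner that hydrogen–antihydrogen is unbound [11]. Their problem has neither color nor confinement, and their criterion needs $M/m\gtrsim59$. The new steps here are the control of color mixing, including the unbounded mixing due to confinement, and the use of the centrifugal energy of the octet $b\bar b$ pair.

In Sec. II the closed channels are eliminated from the four-quark problem. Section III contains the proofs of A, B and C (Tables I, II and III).

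## II. Four-quark inequalities for the hidden-bottom tetraquarks.

Put $\mathbf r=\mathbf r_1-\mathbf r_2$ and $\boldsymbol\rho=\mathbf r_3-\mathbf r_4$, and let $\mathbf R$ join the centers of the two pairs. Relative to the heavy center, the light quarks are at $\mathbf x_{3,4}=\mathbf R\pm\boldsymbol\rho/2$. We define

$$h_A=\frac{p_r^2}M+v(r),\quad h_B=\frac{p_\rho^2}m+v(\rho),\quad T_R=\frac{p_R^2}{2\mu},\quad t=\frac{p_\rho^2}m+\frac{p_R^2}{4m}=-\frac{\nabla^2_{x_3}+\nabla^2_{x_4}}{2m}, \tag{3}$$

where $\mu=2Mm/(M+m)$. The operators $h_{A,B}$ have ground states $\phi_{A,B}$, energies $e_{A,B}$ and excitation gaps $\Delta_{A,B}$. Thus $E_{\rm th}=e_A+e_B$. Averages of functions of $r$ and $\rho$ are taken in $\phi_A$ and $\phi_B$.

In the basis $|1_{12}1_{34}\rangle$, $|8_{12}8_{34}\rangle$, with $\gamma=1/\sqrt8$,

$$C_{12}=C_{34}=\begin{pmatrix}1&0\\0&-\frac18\end{pmatrix},\quad C_{14}=C_{23}=\begin{pmatrix}0&\gamma\\\gamma&\frac78\end{pmatrix},\quad C_{13}=C_{24}=\begin{pmatrix}0&-\gamma\\-\gamma&\frac14\end{pmatrix}. \tag{4}$$

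We write $s=\sigma r$, $z=\sigma\rho$ and

$$X=\sigma(r_{14}+r_{23}),\quad Y=\sigma(r_{13}+r_{24}),\quad X_c=\frac\kappa{r_{14}}+\frac\kappa{r_{23}},\quad Y_c=\frac\kappa{r_{13}}+\frac\kappa{r_{24}}. \tag{5}$$

With $D_l=X-Y$, $D_c=X_c-Y_c$ and $D=D_l-D_c$,

$$H=\begin{pmatrix}h_A+h_B+T_R&\gamma D\\\gamma D&H_{88}\end{pmatrix}. \tag{6}$$

Trial states $(\phi_A\phi_B\chi(\mathbf R),0)$ with slowly varying $\chi$ give $\inf{\rm spec}\,H\le E_{\rm th}$. It remains to prove the opposite inequality.

Operator inequalities below are meant as quadratic forms. In the partial wave $\ell$ of a three-dimensional variable $\mathbf x$, the Hardy and hydrogen bounds are

$$p^2\ge\frac{(\ell+\frac12)^2}{x^2},\qquad p^2+k^2\ge\frac{2(\ell+1)k}x. \tag{7}$$

We also use the Jost–Pais bound for central $W\ge0$ [12] and the critical depth of a square well:

$$W(x)\le p^2\int_0^\infty x'W(x')\,dx',\qquad \mathbf 1_{x<a}\le\frac{4a^2}{\pi^2}\,p^2. \tag{8}$$

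**Separation of the open channel.** Write a state as $\psi=(\phi_Af,0)+\psi'$. Here $f=f(\boldsymbol\rho,\mathbf R)$ and $\psi'=(u,w)$, with $u$ orthogonal to $\phi_A$ in the variable $\mathbf r$. Suppose that, for some $E_*$ and some positive operator $K$,

$$\langle\psi'|H-E_*|\psi'\rangle\ge\langle w|K|w\rangle. \tag{9}$$

By Eq. (6), $\phi_Af$ couples only to $w$. Completing the square gives, for $E\le E_*$,

$$\langle\psi|H-E|\psi\rangle\ge\langle f|e_A+h_B+T_R-E|f\rangle-S(f)^2,\qquad S(f)=\gamma\|K^{-1/2}D\phi_Af\|. \tag{10}$$

We define $S_c$ and $S_l$ in the same way from $D_c$ and $D_l$, so that $S\le S_c+S_l$.

**Gluon exchange in the closed channels.** For every $\nu>0$, the hydrogen bound gives $0\le X_c,Y_c\le N$, where $N=\nu t+m\kappa^2/\nu$. Introduce

$$n_1=\begin{pmatrix}\frac3{35}&-\frac\gamma5\\-\frac\gamma5&\frac7{120}\end{pmatrix},\qquad n_2=\begin{pmatrix}\frac3{10}&\frac\gamma5\\\frac\gamma5&\frac1{60}\end{pmatrix}. \tag{11}$$

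The matrices $n_1$, $n_2$, $C_{14}+n_1$ and $C_{13}+n_2$ have positive trace and zero determinant, so they are nonnegative. Therefore

$$C_{14}X_c+C_{13}Y_c\le(C_{14}+n_1)X_c+(C_{13}+n_2)Y_c\le{\rm diag}\left(\tfrac{27}{70},\tfrac65\right)N.$$

We drop the positive terms $p_R^2/4M$ and, in the octet, $\kappa/8\rho$. This gives

$$H\ge\begin{pmatrix}H_1&\gamma D_l\\\gamma D_l&H_8\end{pmatrix},\qquad
\begin{aligned}H_1&=h_A+v(\rho)+t-\tfrac{27}{70}N,\\ H_8&=\frac{p_r^2}M+\frac\kappa{8r}+t-\tfrac65N+\tfrac78X+\tfrac14Y-\tfrac18(s+z).\end{aligned} \tag{12}$$

We apply Eq. (12) to $\psi'$ only. The threshold in Eq. (10) thus remains exact.

**Gluon exchange in the open channel.** Let $K$ act in the partial wave $\ell$ of $\mathbf r$ as a function $K_\ell(r)$, with $K_\ell\ge(\ell+\frac12)^2/Mr^2$ for $\ell\ge3$. We have $D_c=\kappa[d(\mathbf x_4)-d(\mathbf x_3)]$, where

$$d(\mathbf x)=\frac1{|\mathbf x-\mathbf r/2|}-\frac1{|\mathbf x+\mathbf r/2|}=2\sum_{\ell\ \rm odd}\frac{a_<^\ell}{a_>^{\ell+1}}P_\ell(\hat{\mathbf x}\cdot\hat{\mathbf r}).$$

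Here $a_<$ and $a_>$ are the smaller and the larger of $x$ and $r/2$. From $\|a-b\|^2\le2\|a\|^2+2\|b\|^2$ we obtain

$$S_c(f)^2\le\langle f|W(x_3)+W(x_4)|f\rangle,\qquad W(x)=\sum_{\ell\ \rm odd}\frac{\kappa^2}{2\ell+1}\left\langle\frac{a_<^{2\ell}}{a_>^{2\ell+2}K_\ell}\right\rangle. \tag{13}$$

Integration term by term gives

$$\int_0^\infty xW\,dx=\sum_{\ell\ \rm odd}\frac{\kappa^2\langle1/K_\ell\rangle}{2\ell(\ell+1)},\qquad\int_0^\infty x^2W\,dx=\sum_{\ell\ \rm odd}\frac{\kappa^2\langle r/K_\ell\rangle}{(2\ell-1)(2\ell+3)}. \tag{14}$$

We apply Eq. (8) in $\mathbf R$ at fixed $\boldsymbol\rho$. The sum of $2/[\ell(\ell+1)(\ell+\frac12)^2]$ over odd $\ell\ge3$ is less than $0.017$. Hence

$$W(x_3)+W(x_4)\le\theta_cT_R,\qquad\theta_c=\mu\kappa^2\left[\langle1/K_1\rangle+0.017M\langle r^2\rangle\right]. \tag{15}$$

## III. Calculation results.

### Pure gluon exchange

**Masses.** For $\sigma=0$ we scale to $m=\kappa=1$. Then $e_A=-M/4$, $e_B=-1/4$, $\Delta_B=3/16$, $\langle1/\rho\rangle=1/2$ and $\langle r^n\rangle=(n+2)!/2M^n$.

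Take $\nu=5/6$. On states orthogonal to $\phi_A$, for $M\ge6$,

$$H_1=h_A+\tfrac{19}{28}t-\frac1\rho-\tfrac{81}{175}\ge-\frac M{16}-\tfrac7{19}-\tfrac{81}{175}>-\frac M4.$$

Also $H_8=p_r^2/M+1/8r-1.44$. Let $E_*\le-M/4$ and $G=-E_*-1.44$. By Eq. (7), the bound (9) holds with $K_1=(4\sqrt{G/M}+\frac18)/r$ and $K_\ell=(\ell+\frac12)^2/Mr^2$ for $\ell\ne1$. Thus

$$\theta_c\le\frac1{M+1}\left[\frac6{4\sqrt{G/M}+1/8}+0.41\right]. \tag{16}$$

For $E_*=E_{\rm th}$ we have $G/M=\frac14-1.19/M$. The right side of Eq. (16) then decreases with $M$ and is below $0.89$ at $M=6$. Equations (10), (13) and (15) give $H\ge E_{\rm th}$. This proves **B**.

**Absence of elastic resonances.** For $M\ge9$ take $E_*=-M/4$. Then $G/M\ge0.09$, $K_1\ge1.325/r$ and $\theta_c<\frac12$.

Write $f=\phi_B\chi(\mathbf R)+f'$, with $f'$ orthogonal to $\phi_B$. The form (13) is at most twice its value on $\phi_B\chi$ plus twice its value on $f'$. The second part is absorbed by the $T_R$ energy of $f'$. Equation (10) at $E=E_{\rm th}+\Delta_B$ becomes

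$$\langle\psi|H-E_{\rm th}-\Delta_B|\psi\rangle\ge\langle\chi|T_R-U-\Delta_B|\chi\rangle,\qquad U(R)=4\langle W(|\mathbf R+\boldsymbol\rho/2|)\rangle. \tag{17}$$

Newton's shell theorem and Eq. (14) give

$$\beta\equiv2\mu\int_0^\infty RU\,dR\le16\mu\langle1/\rho\rangle\int_0^\infty x^2W\,dx\le\frac{8\mu}{M^2}\left[\frac{12}{5\cdot1.325}+60\cdot0.0023\right]\le\frac{31.2}{M(M+1)}. \tag{18}$$

In particular, $\beta<0.35$.

The $S$-wave in the potential $-U$ satisfies

$$y(R)=\sin kR+\int\frac{\sin kR_<\,\cos kR_>}k\,2\mu U(R')\,y(R')\,dR'.$$

The modulus of the fraction is at most $R'$. Hence $|y|\le1/(1-\beta)$ and $|\tan\delta_U|\le\beta/(1-\beta)$. This also holds when $U$ is cut off at any radius. By continuity in that radius, $\delta_U\le\arctan[\beta/(1-\beta)]<\pi/6$.

Now impose $\psi=0$ at $R=L$ and take zero total orbital momentum. Denote the four-quark levels below $E_{\rm th}+\Delta_B$ by $E_{\rm th}+k_n^2/2\mu$. By the min–max principle, Eq. (6) bounds them from above by the free levels. Equation (17) bounds them from below by the levels of $T_R-U$, for which $kL+\delta_U=n\pi$. Therefore, for every $L$ and every such level,

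$$0\le n\pi-k_nL\le\arctan\frac\beta{1-\beta}<\frac\pi6. \tag{19}$$

The phase shift is the large-$L$ limit of $n\pi-k_nL$. This proves **C**. An elastic resonance would carry the phase through $\pi/2$, so none occurs. Table I gives the bounds for the quark masses of Ref. [1].

### Gluon exchange with confinement

We now take the parameters (2), with $\nu=1/3$ and $E_*=0.712$. All bounds are rounded in the safe direction.

**Two-body input.** The lowest $S$- and $P$-wave eigenvalues of $p^2+x$ are $\epsilon_0=2.3381\ldots$ and $\epsilon_1=3.3612\ldots$ [13]. Consider a normalized state with mean square momentum $p^2$ and angular momentum at least $\ell$. By Eq. (7), its mean $1/x$ is at most $p/(\ell+1)$. By scaling, its mean $x$ is at least $2(\epsilon_\ell/3)^{3/2}/p$. Each energy in Table II is therefore bounded below by an expression

$$\min_{p>0}\,(a_1p^2-a_2p+a_3/p). \tag{20}$$

The first excited level is $1P$, because $\nabla^2v>0$ for $r>0$ implies $E_{2S}>E_{1P}$ [14].

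For upper bounds we use two trial states. For $h_A$ we take the ground state $\tilde\phi$ of $\tilde h=p_r^2/M-(\kappa+0.1)/r$, which gives $-0.1663\ldots$. For $h_B$ we take a Gaussian with $p=0.357$, which gives $0.8777\ldots$. Hence

$$-0.180\le e_A\le-0.166,\qquad E_{\rm th}\le E_*,\qquad\Delta_A\ge0.46,\qquad\Delta_B\ge0.50. \tag{21}$$

Since $h_A-\sigma r\ge-M\kappa^2/4$, we have $\langle r\rangle\le1.03$. For higher moments we apply $h_A-e_A\ge\Delta_A$ to the odd functions $r^{n/2}\mathbf r\,\phi_A$, as in the sum-rule bounds of Ref. [15]. This gives $M\Delta_A\langle r^{n+2}\rangle\le[(n/2+1)^2+2]\langle r^n\rangle$, and similarly for $h_B$. Thus

$$\langle r^2\rangle\le1.25,\quad\langle r^3\rangle\le1.83,\quad\langle r^4\rangle\le3.13,\quad\langle r^5\rangle\le6.3,\quad\langle r^7\rangle\le38,\quad\langle\rho^2\rangle\le19.1. \tag{22}$$

**The closed singlet channel.** We separate the two channels of Eq. (12) by

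$$2\gamma D_l\,{\rm Re}(\bar uw)\ge-\frac{D_l^2}{8g}|u|^2-g|w|^2,\qquad g=\min\left(\frac s3,\ \frac s4+\frac18\right). \tag{23}$$

One has $r_{14}^2+r_{23}^2-r_{13}^2-r_{24}^2=2\,\mathbf r\cdot\boldsymbol\rho$. Ptolemy's inequality gives $|r_{14}r_{23}-r_{13}r_{24}|\le r\rho$. Together they imply $|X^2-Y^2|\le4sz$. The triangle inequality gives $X,Y\ge2\sigma R$ and $|D_l|\le2s$. Therefore

$$|D_l|\,(|D_l|+4\sigma R)\le4sz,\qquad D_l^2\le4s^2. \tag{24}$$

Let $0<\tau<1$ and $y\ge4sz\tau$. By Eq. (24), $D_l^2>y$ is possible only if $y<4s^2$ and $R<sz(1-\tau)/(\sigma\sqrt y)$. We insert the square-well bound (8) in

$$D_l^2\le4sz\tau+\int_{4sz\tau}^\infty\mathbf 1_{D_l^2>y}\,dy.$$

The integral of $1/y$ is $\max(0,\ln(s/z\tau))$, which is at most $(s/z\tau)^2/2e$. We obtain

$$D_l^2\le4sz\tau+\frac{2s^4(1-\tau)^2}{e\pi^2\sigma^2\tau^2}\,p_R^2.$$

The choice $1/\tau=1+1.4\sqrt g/s^2$ yields

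$$\frac{D_l^2}{8g}\le0.67\,p_R^2+cz,\qquad c=\frac{s\tau}{2g}. \tag{25}$$

If $c>1$, we average Eq. (25) with $D_l^2/8g\le s^2/2g$, using the weights $1/c$ and $1-1/c$.

The operator $H_1$ contains $\frac{61}{70}t$, whose $p_R^2$ term has a coefficient greater than $0.69$. It absorbs the first term of Eq. (25). Let $\varepsilon(c)$ be the ground-state energy of $61p_\rho^2/70m-\kappa/\rho+(1-c)z$. Then

$$H_1-\frac{D_l^2}{8g}\ge\frac{p_r^2}M-\frac\kappa r-0.094+F,\qquad
F=\begin{cases}s+\varepsilon(c),&c\le1,\\[2pt]2s-\dfrac{s^2}{2g}+\dfrac{1.4\sqrt g}s+\varepsilon(1),&c>1.\end{cases} \tag{26}$$

We claim that $F\ge0.95-0.1/r$.

- For $s\le1$ we have $c\le1.5s^{3/2}/(s^{3/2}+0.808)\le\min(0.83,\,0.92s)$. The function $\varepsilon$ is concave, so Table II gives $\varepsilon(c)\ge0.805-0.733c$. Hence $F+0.1/r\ge0.805+0.325s+0.1\sigma/s\ge0.951$.
- For $s\ge1$ and $c\le1$ we have $F\ge1+\varepsilon(1)\ge0.976$.
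- For $s\ge1$ and $c>1$, the difference $F-\varepsilon(1)$ is at least $s/2+0.808/\sqrt s$ if $s\le\frac32$. Otherwise it is at least $1-1/(2s+1)+0.98/s$. Both expressions exceed $1$, so again $F\ge0.976$.

The right side of Eq. (26) is thus at least $\tilde h+0.856$.

The two lowest levels of $\tilde h$ are $-0.4813\ldots$ and $-0.1203\ldots$. Since $u$ is orthogonal to $\phi_A$, its weight along $\tilde\phi$ is at most

$$1-|\langle\tilde\phi|\phi_A\rangle|^2\le\frac{\langle\tilde\phi|h_A|\tilde\phi\rangle-e_A}{\Delta_A}\le0.031.$$

Hence $\tilde h\ge-0.132$ on such states, and $H_1-D_l^2/8g\ge0.724>E_*$.

**The octet channel.** The triangle inequality gives $z\le(X+Y)/2$. Therefore

$$H_8\ge\frac{p_r^2}M+\frac\kappa{8r}-0.292-\frac s8+O,\qquad O=\tfrac35t+\tfrac{13}{16}X+\tfrac3{16}Y.$$

Let $\Pi$ project on functions odd in $\boldsymbol\rho$. At fixed $\mathbf r$ we have two bounds:

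$$O\ge1.385+0.113\,\Pi,\qquad O\ge1.177+\tfrac38s. \tag{27}$$

For the first, put $O_X=\frac35t+X$, $O_Y=\frac35t+Y$ and $\omega=(0.3\sigma^2/m)^{1/3}=0.2963\ldots$. Then $O=\frac58O_X+\frac3{16}(O_X+O_Y)$ and $O_X\ge2\omega\epsilon_0$. The sum $O_X+O_Y$ regroups into two terms, each with both light particles in one well, centered at $\mathbf r_1$ or at $\mathbf r_2$. Each term is at least $2\omega\epsilon_0$ on symmetric functions and $\omega(\epsilon_0+\epsilon_1)$ on antisymmetric ones. Thus $O\ge2\omega\epsilon_0+\frac38\omega(\epsilon_1-\epsilon_0)\Pi$.

For the second, put $\mathbf y=\mathbf r_4-\mathbf r_1$ and use $r_{24}\ge r+\hat{\mathbf r}\cdot\mathbf y$. The potential of particle 4 is then at least $\frac3{16}s+\frac{13}{16}\sigma(y+\frac3{13}\hat{\mathbf r}\cdot\mathbf y)$. The level surfaces of the last bracket are ellipsoids of eccentricity $3/13$, so its symmetric increasing rearrangement is $(160/169)^{2/3}y$. Rearranging a potential cannot raise the ground-state energy [16]. Particle 3 is treated in the same way, and we get $O\ge\frac38s+2\omega\epsilon_0(13/16)^{2/3}(160/169)^{4/9}$.

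We use the first bound for $r\le4$ and the second for $r>4$, and subtract $g+E_*$. Together with the singlet bound, this establishes Eq. (9) with

$$K_\ell=\frac{(\ell+\frac12)^2}{Mr^2}+\frac\kappa{8r}+G,\qquad G=\begin{cases}0.381-0.076\,r+0.113\,\Pi,&r\le4,\\0.173-\min(s/12,\,1/8),&r>4.\end{cases} \tag{28}$$

Note that $G>0$ everywhere.

**The open channel.** The function $D$ is odd in $\mathbf r$ and, separately, in $\boldsymbol\rho$. Hence $D\phi_Af$ contains only odd $\ell$, for which $K_\ell\ge K_1$. Moreover, the parts of $f$ that are even and odd in $\boldsymbol\rho$ decouple in Eq. (10).

For odd $f$ we simply use $1/K_1\le4Mr^2/9$. For even $f$ we have $\Pi=1$ on $D\phi_Af$, and for $r\le4$

$$rK_1\ge0.43/r+0.063+0.494\,r-0.076\,r^2.$$

The only local minimum of this function is $0.904$, at $r\simeq1.16$, and its value at $r=4$ is $0.93$. For $r>4$ the minimum of $rK_1$ is at $s=\frac32$ and exceeds $0.5$. Therefore, for even $f$,

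$$\frac1{K_1}\le\frac r{0.9}\left(1+\frac{r^4}{320}\right). \tag{29}$$

The averages that follow from Eq. (22) are listed in Table III.

It remains to bound $S_l$. We again write $f=\phi_B\chi+f'$, and use

$$D_l=\sigma r\rho\int_{-1/2}^{1/2}\!\!da\int_{-1/2}^{1/2}\!\!db\;\frac{\zeta(\hat{\mathbf y})}y,\qquad\mathbf y=\mathbf R+a\mathbf r+b\boldsymbol\rho,\qquad\zeta(\mathbf n)=\hat{\mathbf r}\cdot\hat{\boldsymbol\rho}-(\mathbf n\cdot\hat{\mathbf r})(\mathbf n\cdot\hat{\boldsymbol\rho}).$$

This is the integral of $\sigma\,\partial_a\partial_b\,y$, and $|\zeta|\le1$.

Split $\chi$ into its $S$-wave about the point $\mathbf y=0$ and the remainder. The Hardy bounds for $\ell=0$ and $\ell\ge1$, followed by the Schwarz inequality, give

$$\|\zeta\chi/y\|^2\le4\left(\overline{\zeta^2}+\tfrac19\right)\|\nabla\chi\|^2.$$

The bar is the average over $\mathbf n$, and the bound does not depend on $a$ or $b$. A further average over $\hat{\mathbf r}$ and $\hat{\boldsymbol\rho}$ turns $\overline{\zeta^2}$ into $2/9$. For $f'$ we use $|D_l|\le2s$ and the gap $\Delta_B$. The result is

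$$\begin{aligned}S_l(\phi_B\chi)^2&\le\theta_l\langle f|T_R|f\rangle,&\theta_l&=\tfrac13\mu\sigma^2\langle r^2/K_1\rangle\langle\rho^2\rangle,\\S_l(f')^2&\le\theta'\langle f|h_B-e_B|f\rangle,&\theta'&=\sigma^2\langle r^2/K_1\rangle/2\Delta_B.\end{aligned} \tag{30}$$

For odd $f$ one has $\chi=0$, so $\theta_l$ may be set to zero. Combining Eqs. (15) and (30) by the Schwarz inequality,

$$S(f)^2\le\Theta\,\langle f|T_R+h_B-e_B|f\rangle,\qquad\Theta=\left(\sqrt{\theta_c}+\sqrt{\theta_l}\right)^2+\theta'. \tag{31}$$

Table III shows that $\Theta<1$ for both parities. Equation (10) then gives $H\ge E_{\rm th}$. This proves **A**.

### Consequences and scope

With the rest masses and the AL1 constant $-0.8321$ GeV per meson restored, the $b\bar bq\bar q$ spectrum starts exactly at the sum of the two meson masses. This sum lies between $10.09$ and $10.14$ GeV. Since $H$ does not depend on spin, the conclusion covers $0^{++}$, $1^{++}$, $2^{++}$ and all other channels. Any approximation to this Hamiltonian that gives a state below the threshold has produced an artifact.

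Statements B and C apply to both mass ratios of Ref. [1], whatever the coupling. Static gluon exchange therefore produces neither a stable $b\bar bs\bar s$ state nor an elastic $S$-wave resonance.

These results concern the Hamiltonian (1), which differs from the relativistic contact model of Ref. [1]. We have not treated hyperfine forces, annihilation, open bottom, or strange quarks with confinement. Resonances are excluded only for $\sigma=0$, where the elastic region has the width $3m\kappa^2/16$, about $20$ MeV for $\kappa=0.5$. The bounds do not constrain states near the open-bottom thresholds, such as the $Z_b$.

---

**Table I.** Pure gluon exchange with the quark masses of Ref. [1]: $m_b=4787$ MeV, $m_u=385$ MeV, $m_s=510$ MeV. The coupling is arbitrary.

| Tetraquark | $M/m$ | Bound states | $\beta\le$ | Elastic phase shift |
|---|---|---|---|---|
| $b\bar bu\bar u$ | 12.43 | none | 0.187 | $\delta<13^\circ$ |
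| $b\bar bs\bar s$ | 9.39 | none | 0.321 | $\delta<26^\circ$ |

**Table II.** Two-body lower bounds (GeV) from Eq. (20), for the parameters (2).

| Energy | $a_1$ | $a_2$ | $a_3$ | Minimum at $p\simeq$ | Lower bound |
|---|---|---|---|---|---|
| $e_A$ | $1/M$ | $\kappa$ | $1.376\sigma$ | 1.567 | $-0.180$ |
| $e_A+\Delta_A$ | $1/M$ | $\kappa/2$ | $2.371\sigma$ | 1.284 | $0.295$ |
| $e_B$ | $1/m$ | $\kappa$ | $1.376\sigma$ | 0.359 | $0.860$ |
| $e_B+\Delta_B$ | $1/m$ | $\kappa/2$ | $2.371\sigma$ | 0.409 | $1.385$ |
| $\varepsilon(0)$ | $61/70m$ | $\kappa$ | $1.376\sigma$ | 0.379 | $0.805$ |
| $\varepsilon(0.83)$ | $61/70m$ | $\kappa$ | $0.17\cdot1.376\sigma$ | 0.227 | $0.197$ |
| $\varepsilon(1)$ | $61/70m$ | $\kappa$ | $0$ | 0.092 | $-0.024$ |

**Table III.** Upper bounds on the quantities entering Eq. (31).

| Parity of $f$ in $\boldsymbol\rho$ | $\langle1/K_1\rangle$ | $\langle r^2/K_1\rangle$ | $\theta_c$ | $\theta_l$ | $\theta'$ | $\Theta$ |
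|---|---|---|---|---|---|---|
| even | 1.17 | 2.17 | 0.196 | 0.225 | 0.06 | 0.91 |
| odd | 2.91 | 7.28 | 0.47 | 0 | 0.20 | 0.67 |
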